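\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{definizione}{Definition}
\newtheorem{oss}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}

\title[An optimal fractional Cheeger inequality]{An optimal Cheeger inequality\\ for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the first eigenvalue of the fractional Dirichlet-Laplacian of order $s$ from below in terms of the Cheeger constant $h$, on arbitrary open subsets of $\R^N$ or of a complete Riemannian manifold. We find the best universal constant for every $s>1/2$; no such bound exists for $s\le 1/2$. Above a threshold $s_*<3/4$, the bound is exactly $(h/2)^{2s}$. In $\R^N$ we also prove, for every $0<s<1$, a dimension-free lower bound by the square of the nonlocal Cheeger constant. Its constant is the best possible for $s\ge 4/5$.
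\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Goal of the paper}
Let $M$ be a complete Riemannian manifold without boundary, for example $M=\R^N$, and let $-\Delta$ be its Laplace--Beltrami operator. For $0<s\le 1$ and a non-empty open set $\Omega\subseteq M$, we look for geometric lower bounds on
\[
\lambda_1^s(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\E_s(u)}{\|u\|^2_{L^2(\Omega)}},\qquad \mbox{where }\ \E_s(u):=\big\|(-\Delta)^{s/2}u\big\|^2_{L^2(M)}.
\]
The power is taken on the whole of $M$, and only afterwards applied to functions supported in $\Omega$. Thus $\lambda_1^s(\Omega)$ is the bottom of the spectrum of the (restricted) {\it fractional Dirichlet-Laplacian of order $s$}. For $s=1$ we simply write $\lambda_1(\Omega)$. When $M=\R^N$ and $0<s<1$, we have (see \cite[Section 3]{DPV})
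\begin{equation}\label{gagliardo}
\E_s(u)=\frac{C_{N,s}}{2}\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,\qquad C_{N,s}=\frac{s\,4^s\,\Gamma(N/2+s)}{\pi^{N/2}\,\Gamma(1-s)}.
\end{equation}
The factor $C_{N,s}/2$ is omitted in \cite{BB1,BB2,BLP}. We keep it, since it makes our estimates independent of the dimension. The spectral theorem and Jensen's inequality give
\begin{equation}\label{jensen}
\lambda_1^s(\Omega)\le \big(\lambda_1(\Omega)\big)^s.
\end{equation}
This goes in the wrong direction for transferring lower bounds from $\lambda_1$ to $\lambda_1^s$.

We will use two isoperimetric quantities. The first one is the {\it Cheeger constant}
\[
h(\Omega):=\inf\left\{\frac{P(E)}{|E|}\,:\, \emptyset\ne E\Subset\Omega \mbox{ open, with smooth boundary}\right\},
\]
where $P$ is the perimeter and $|\cdot|$ is the volume. The second one, for $M=\R^N$ and $0<s<1$, is the {\it nonlocal Cheeger constant} $h_s(\Omega)$, which goes back to Brasco, Lindgren and Parini \cite{BLP}. It is defined in the same way, with $P$ replaced by the $s$-perimeter
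\[
P_s(E):=\E_{s/2}(1_E)=C_{N,s/2}\int_E\int_{\R^N\setminus E}\frac{dx\,dy}{|x-y|^{N+s}}.
\]
In \cite{BLP} all measurable subsets of $\Omega$ compete. This can only decrease the infimum, so our lower bounds hold for that definition as well.

Our aim is to prove the inequalities
\[
\lambda_1^s(\Omega)\ge c\,h(\Omega)^{2s}\qquad\mbox{and}\qquad \lambda_1^s(\Omega)\ge c\,h_s(\Omega)^2
\]
for {\it every} open set, with constants depending on $s$ only, and to look for the best constants.

\subsection{The Cheeger inequality}
For $s=1$, the model result is Cheeger's inequality \cite{Ch}
\begin{equation}\label{cheeger}
\lambda_1(\Omega)\ge\left(\frac{h(\Omega)}{2}\right)^2.
\end{equation}
It needs no assumption on $\Omega$, on the curvature or on the dimension. Its constant is attained by the hyperbolic plane, and approached by Euclidean balls of large dimension; see \cite{Bu} for more on its sharpness. It also turns isoperimetric estimates into spectral ones. In this way Osserman \cite{Os} and Croke \cite{Cr} bounded $\lambda_1$ on multiply connected planar sets in terms of the inradius, extending the results of Makai \cite{Mak} and Hayman \cite{Ha}. Taylor \cite{Ta} reached a similar bound through capacities.

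Bianchi and Brasco proved the fractional versions of these planar estimates in \cite{BB1,BB2}, for $s>1/2$. In \cite[Section 1.4]{BB2} they point out that no genuine Cheeger inequality is available in the fractional setting, and they follow Taylor's longer route instead.

As far as we know, inequalities of the type we want have been obtained only in situations where $\lambda_1^s$ is controlled by the inradius, and as consequences of that control. This is the case of \cite[Section 6]{BB1}, for simply connected planar sets and $s>1/2$. It is also the case of the work of Cinti and Prinari \cite[Section 4]{CP}, on the fractional $p$-Laplacian with $sp>N$; for $p=2$, their condition forces $N=1$. For general open sets in $\R^N$, Bozzola and Talluri \cite{BT} gave two-sided estimates on $\lambda_1^s$ and on $h_s$, in terms of two different capacitary inradii. Together with comparison theorems for capacities \cite[Chapter 5]{AH}, these should lead to a Cheeger-type inequality, but with a constant that depends on $N$ and is not sharp.

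\subsection{Main results}
For $1/2<s\le 1$ and $0<\gamma\le 1$, we set
\begin{equation}\label{gammas}
F_s(\gamma):=\int_1^{\infty}\frac{\gamma\,\sqrt{t-1}}{t\,(t^s-\gamma)}\,dt,\qquad \gamma_s:=\max\Big\{\gamma\in(0,1]\,:\,F_s(\gamma)\le 2\pi\Big\}.
\end{equation}
We denote by $s_*$ the unique solution of $F_s(1)=2\pi$. Numerically, $s_*$ is about $0.74$.

\begin{teo}[Main Theorem]\label{teo:main}
Let $1/2<s<1$. For every open subset $\Omega$ of a complete Riemannian manifold, we have
\begin{equation}\label{main1}
\lambda_1^s(\Omega)\ge\gamma_s\left(\frac{h(\Omega)}{2}\right)^{2s}.
\end{equation}
We have $\gamma_s=1$ if and only if $s\ge s_*$, and $1/2<s_*<3/4$. Moreover,
\[
\gamma_s\ge\frac{\pi\,(2s-1)}{1+\pi\,(2s-1)}\qquad\mbox{and}\qquad \lim_{s\searrow 1/2}\frac{\gamma_s}{2s-1}=\pi.
\]
\end{teo}

In particular, for $s\ge 3/4$ the inequality \eqref{cheeger} passes to the fractional Laplacian with no loss at all. In view of \eqref{jensen}, each of these inequalities implies \eqref{cheeger}.

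The second result involves nonlocal quantities only, and has no restriction on $s$. We set
\begin{equation}\label{kappa}
\kappa_s:=\frac1\pi\int_\R(1+\xi^2)^{\frac s2-1}\,d\xi=\frac{\Gamma\big(\frac{1-s}{2}\big)}{\sqrt\pi\;\Gamma\big(1-\frac s2\big)}=\frac{2^s\,\Gamma(1-s)}{\Gamma\big(1-\frac s2\big)^2},\qquad\mbox{for } 0<s<1.
\end{equation}
Note that $\kappa_s\ge 1$ and $\kappa_{4/5}^2<13$.

\begin{teo}[Nonlocal Cheeger inequality]\label{teo:nonlocal}
Let $N\ge 1$ and $0<s<1$. For every open set $\Omega\subseteq\R^N$, we have
\begin{equation}\label{main2}
\lambda_1^s(\Omega)\ge\left(\frac{h_s(\Omega)}{\kappa_{\max\{s,\,4/5\}}}\right)^2.
\end{equation}
\end{teo}

A version with $h_\sigma$ in place of $h_s$, for any $0<\sigma<\min\{2s,1\}$, is given in Remark \ref{oss:sigma}. We now say in which sense the two estimates are sharp.

\begin{teo}[Optimality]\label{teo:optimal}
The following statements are true.
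\begin{enumerate}
\item Let $B^N$ be the unit ball of $\R^N$. For every $0<s<1$,
\[
\limsup_{N\to\infty}\frac{\lambda_1^s(B^N)}{(h(B^N)/2)^{2s}}\le 1\qquad\mbox{and}\qquad \limsup_{N\to\infty}\frac{\lambda_1^s(B^N)}{(h_s(B^N)/\kappa_s)^2}\le 1.
\]
Hence, already among Euclidean sets, the constant in \eqref{main1} is the best dimension-free one for $s\ge s_*$. The same is true of \eqref{main2} for $s\ge 4/5$. For $s<4/5$, the constant in \eqref{main2} is within a factor $13$ of the best one.
\vskip.2cm
\item Let $1/2<s<s_*$ and $\varepsilon>0$. There is an open subset $\Omega$ of a complete surface such that
\[
h(\Omega)>0\qquad\mbox{and}\qquad\lambda_1^s(\Omega)\le(1+\varepsilon)\,\gamma_s\left(\frac{h(\Omega)}{2}\right)^{2s}.
\]
Together with (1), this shows that $\gamma_s$ is the best constant in Theorem \ref{teo:main} for every $1/2<s<1$.
\vskip.2cm
\item For every $N\ge 1$, the set $\Theta=\R^{N-1}\times(\R\setminus\mathbb Z)$ satisfies $h(\Theta)\ge 2$ and
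\[
\lambda_1^s(\Theta)=0\quad\mbox{for } 0<s\le\frac12,\qquad\quad \lim_{s\searrow 1/2}\frac{\lambda_1^s(\Theta)}{\gamma_s\,(h(\Theta)/2)^{2s}}=1.
\]
Hence the restriction $s>1/2$ is necessary in Theorem \ref{teo:main}, and $\gamma_s$ is asymptotically sharp as $s\searrow 1/2$ in each Euclidean space.
\end{enumerate}
\end{teo}

Two constants are left undetermined: the best one in \eqref{main2} for $s<4/5$, and the best one in \eqref{main1} for $s<s_*$ when only Euclidean sets are admitted. Unlike $s_*$, the number $4/5$ is just a convenient value coming from the proof.

Theorem \ref{teo:main} makes the method of Osserman and Croke available. As in \cite{BB2}, an open connected set $\Omega\subseteq\R^2$ is called {\it multiply connected of order $k$} when its complement in the one-point compactification of $\R^2$ has $k$ components. We denote by $r_\Omega$ its inradius.

\begin{cor}\label{cor:planar}
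Let $1/2<s<1$ and let $\Omega\subseteq\R^2$ be multiply connected of order $k\ge 1$, with $r_\Omega<+\infty$. Then
\[
\lambda_1^s(\Omega)\ge\gamma_s\left(\min\left\{\frac14,\frac1{2k}\right\}\frac1{r_\Omega^2}\right)^s.
\]
\end{cor}

This contains \cite[Theorem 1.1]{BB2}, including its behaviour as $s\searrow 1/2$ and $s\nearrow 1$. For $s\ge s_*$, the right-hand side is exactly the $s$-th power of the bounds of Makai and Croke.

\subsection{Comments on the proofs}
Cheeger's proof applies the inequality $h\int f\le\int|\nabla f|$ to $f=u^2$, and then uses the Cauchy--Schwarz inequality. This cannot be repeated here. The energy $\E_s(u)$ does not control $\nabla(u^2)$. If the gradient is replaced by the $W^{s,1}$ seminorm, the Cauchy--Schwarz inequality produces the divergent integral $\int|z|^{-N}dz$. We thus construct a different function $f$, as follows.
\begin{enumerate}
\item We split $u$ into one distinguished piece $U$ and a continuum of pieces $U_\alpha$, with $\alpha>0$. All of them belong to the domain of the Laplacian. The quantity $\E_s(u)-\|u\|^2$ splits {\it exactly} into the local energies $\|\nabla U\|^2-\|U\|^2$ and $\|\nabla U_\alpha\|^2+\alpha\|U_\alpha\|^2$ (Proposition \ref{prop:split}).
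\vskip.2cm
\item The pieces do not vanish outside $\Omega$, but there $U$ is a linear combination of the $U_\alpha$. Hence a multiple of $U^2$, minus a suitable weighted integral of the $U_\alpha^2$, is non-positive outside $\Omega$. We call this function $f$. We test the Cheeger constant with its positive part, and apply Cheeger's estimate to each square separately (Proposition \ref{prop:key}).
\vskip.2cm
\item The weights must satisfy one scalar condition. For the classical perimeter, the best weights are found by completing squares, and the condition becomes $F_s(\gamma)\le 2\pi$. For $s\ge s_*$ it holds with $\gamma=1$. Then the pieces $U_\alpha$ pay for their own removal, and only the constant of \eqref{cheeger} is left.
\vskip.2cm
\item For the $s$-perimeter, the estimate $\int|\nabla w^2|\le 2\,\|w\|\,\|\nabla w\|$ needs a replacement with the right constant. This is Proposition \ref{prop:inter}.
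\end{enumerate}
Two of the tools are classical. The identity behind step (1) is a variant, with a pole, of the one in Kato's formula for the resolvent of a fractional power \cite{Ka}. It is also familiar in the theory of Mittag-Leffler functions \cite{GM}. Step (4) uses the $K$-functional of real interpolation, which was employed for fractional Poincar\'e inequalities in \cite{BS} and \cite{BB2}. The set $\Theta$ of Theorem \ref{teo:optimal} appears in \cite[Section 6.3]{BB2} for $N=2$.

\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation. Section \ref{sec:3} contains the splitting formula and the interpolation inequality, and Section \ref{sec:4} contains the core argument. Theorems \ref{teo:main} and \ref{teo:nonlocal} are proved in Section \ref{sec:5}, and Theorem \ref{teo:optimal} in Section \ref{sec:6}. Two appendices deal with the constant $\gamma_s$ and with the Cheeger constant of planar sets.

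\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Functions on $M$ are real-valued. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $f_+=\max\{f,0\}$. The symbol $\mathrm B$ stands for Euler's Beta function.

Let $A$ be a non-negative self-adjoint operator on an $L^2$ space. The domains $D(A^\beta)$ are endowed with their graph norms. For $0<\theta<1$ and $g\in L^2$, we have
\begin{equation}\label{Kfun}
\|A^{\theta/2}g\|^2=\frac{\sin\pi\theta}{\pi}\int_0^\infty t^{\theta-1}\min_{v\in D(A^{1/2})}\left(\|g-v\|^2+\frac1t\,\|A^{1/2}v\|^2\right)dt,
\end{equation}
where both sides may be infinite. Indeed, by the spectral theorem the minimum equals $\langle g,A(A+t)^{-1}g\rangle$, and $\int_0^\infty t^{\theta-1}z\,(z+t)^{-1}dt=\pi z^\theta/\sin\pi\theta$ for $z\ge 0$.

\subsection{Functional spaces}
Since $M$ is complete, $-\Delta$ is essentially self-adjoint on $C_0^\infty(M)$, and its form domain is $W^{1,2}(M)$.

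We treat two situations at once: either $\sigma=1$ and $M$ is arbitrary, or $0<\sigma<1$ and $M=\R^N$. We set $P_1=P$, $h_1=h$ and
\[
\V_1(f):=\int_M|\nabla f|,\qquad \V_\sigma(f):=\frac{C_{N,\sigma/2}}{2}\iint_{\R^N\times\R^N}\frac{|f(x)-f(y)|}{|x-y|^{N+\sigma}}\,dx\,dy\quad\mbox{for }\sigma<1.
\]
The space $W^{\sigma,1}(M)$ is a Banach space with the norm $\|f\|_{L^1}+\V_\sigma(f)$. It is closed under taking positive parts, and $\V_\sigma(f_+)\le\V_\sigma(f)$. For $f\ge 0$, we have the coarea formula
\begin{equation}\label{coarea}
\V_\sigma(f)=\int_0^\infty P_\sigma(\{f>\ell\})\,d\ell.
\end{equation}
It follows that
\begin{equation}\label{L1}
h_\sigma(\Omega)\int_M f\le\V_\sigma(f)
\end{equation}
for every non-negative $f\in W^{\sigma,1}(M)$ that vanishes almost everywhere outside a compact subset of $\Omega$. For smooth $f$ this comes from \eqref{coarea} and Sard's theorem, and the general case follows by mollification. Conversely, by smoothing characteristic functions, one sees that $h(\Omega)$ is the largest constant for which \eqref{L1} holds with $\sigma=1$ for all non-negative $f\in C_0^\infty(\Omega)$.

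\section{Some facts on fractional powers}\label{sec:3}

\subsection{Splitting the energy}
For $0<s<1$, we introduce the positive function
\[
\nu_s(\alpha):=\frac{\sin\pi s}{\pi}\,\frac{\alpha^s}{\alpha^{2s}-2\,\alpha^s\cos\pi s+1},\qquad\mbox{for }\alpha>0.
\]

\begin{lemma}\label{lm:stieltjes}
For every $z\ge 0$ with $z\ne 1$, we have
\begin{equation}\label{stieltjes}
\frac1{z^s-1}=\frac1{s\,(z-1)}+\int_0^\infty\frac{\nu_s(\alpha)}{z+\alpha}\,d\alpha.
\end{equation}
Moreover, for $0<\theta<s$,
\begin{equation}\label{mellin}
s\int_0^\infty\frac{\nu_s(\alpha)}{\alpha}\,d\alpha=1-s,\qquad s\int_0^\infty\alpha^{\theta-1}\nu_s(\alpha)\,d\alpha=S(s,\theta):=\frac{\sin\big(\pi(1-s)\,\theta/s\big)}{\sin(\pi\theta/s)}.
\end{equation}
\end{lemma}

\begin{proof}
Take the principal branch of $z^s$. The only zero of $z^s-1$ in $\mathbb C\setminus(-\infty,0]$ is $z=1$, where the derivative equals $s$. Hence
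\[
\Phi(z)=\frac1{z^s-1}-\frac1{s\,(z-1)}
\]
is holomorphic in this region. It is bounded near $0$, it is $O(|z|^{-s})$ at infinity, and it extends continuously to both edges of the cut, with $\operatorname{Im}\Phi(-\alpha\pm i0)=\mp\pi\,\nu_s(\alpha)$. Cauchy's formula on a keyhole contour gives \eqref{stieltjes} for $z>0$. The case $z=0$ follows by monotone convergence, and it is equivalent to the first identity in \eqref{mellin}.

For the second identity, we substitute $y=\alpha^s$ and use the formula \cite[3.252.12]{GR}
\[
\int_0^\infty\frac{y^\mu\,dy}{y^2+2y\cos\varphi+1}=\frac{\pi\,\sin(\mu\varphi)}{\sin(\mu\pi)\,\sin\varphi},\qquad 0<\mu<1,\quad 0<\varphi<\pi,
\]
with $\mu=\theta/s$ and $\varphi=\pi(1-s)$.
\end{proof}

\begin{prop}[Splitting formula]\label{prop:split}
Let $A$ be a non-negative self-adjoint operator on $L^2(M)$, let $0<s<1$ and $u\in D(A^s)$. Let $q(z)=(z^s-1)/(z-1)$, with $q(1)=s$, and define
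\[
U:=q(A)\,u,\qquad U_\alpha:=(A+\alpha)^{-1}(A^s-1)\,u\quad\mbox{for }\alpha>0.
\]
These functions belong to $D(A)$, and $\alpha\mapsto U_\alpha$ is continuous with values in $D(A^{1/2})$. Moreover,
\begin{equation}\label{split1}
u=\frac Us+\int_0^\infty U_\alpha\,\nu_s(\alpha)\,d\alpha,
\end{equation}
as a Bochner integral in $L^2(M)$, and
\begin{equation}\label{split2}
\|A^{s/2}u\|^2-\|u\|^2=\frac1s\Big(\|A^{1/2}U\|^2-\|U\|^2\Big)+\int_0^\infty\Big(\|A^{1/2}U_\alpha\|^2+\alpha\,\|U_\alpha\|^2\Big)\,\nu_s(\alpha)\,d\alpha,
\end{equation}
where the last integral is finite.
\end{prop}

\begin{proof}
Set $\psi=(A^s-1)u\in L^2(M)$. Since $(1+z)\,q(z)\le C\,(1+z^s)$ for $z\ge 0$, we have $U\in D(A)$. The statements on $U_\alpha$ are standard properties of the resolvent. By construction,
\begin{equation}\label{equations}
(A-1)\,U=\psi,\qquad (A+\alpha)\,U_\alpha=\psi.
\end{equation}
We have $\|U_\alpha\|\le\|\psi\|/\alpha$, so the integral in \eqref{split1} converges by \eqref{mellin}. Multiplying \eqref{stieltjes} by $z^s-1$, we get
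\[
1=\frac{q(z)}{s}+\int_0^\infty\frac{z^s-1}{z+\alpha}\,\nu_s(\alpha)\,d\alpha.
\]
This holds for all $z\ge 0$, including $z=1$. The spectral theorem and Fubini's theorem then give \eqref{split1}. To obtain \eqref{split2}, we take the scalar product of \eqref{split1} with $\psi$ and use \eqref{equations}.
\end{proof}

\subsection{An interpolation inequality for squares}
The next result is needed only for Theorem \ref{teo:nonlocal}. The constant $\kappa_{2\theta}$ is the one defined in \eqref{kappa}.

\begin{prop}\label{prop:inter}
Let $0<\sigma<\tau\le 1$ and $\theta=\sigma/(2\tau)$. For every $w\in L^2(\R^N)$ with $\E_\tau(w)<+\infty$, we have
\[
\V_\sigma(w^2)\le\kappa_{2\theta}\,\|w\|^{2-2\theta}\,\E_\tau(w)^\theta.
\]
\end{prop}

\begin{proof}
We can suppose that $w\ne 0$. Set $X=\E_\tau(w)/\|w\|^2>0$. We fix $t>0$, put $p=\sqrt{1+t/X}>1$ and define
\[
V(r)=\begin{cases}\dfrac{p-1}{2p}\,r^{1+p},&\mbox{if }0\le r\le 1,\\[2ex] 1-\dfrac{p+1}{2p}\,r^{1-p},&\mbox{if }r>1.\end{cases}
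\]
This is a Lipschitz function with $V(0)=0$ and $V'(r)=\frac{p^2-1}{2p}\min\{r^p,r^{-p}\}$. A direct computation gives
\[
I_0:=\int_0^\infty\big(1_{(1,\infty)}(r)-V(r)\big)^2\,\frac{2\,dr}{r^3}=\frac{p^2+1}{2p^3},\qquad I_1:=\int_0^\infty V'(r)^2\,\frac{2\,dr}{r}=\frac{(p^2-1)^2}{2p^3}.
\]
For $\ell>0$, let $E_\ell=\{w^2>\ell\}$ and $v_{t,\ell}=V(|w|/\sqrt\ell)$. At each point where $w\ne 0$, we change variable by $r=|w|/\sqrt\ell$. This yields
\[
\int_0^\infty\|1_{E_\ell}-v_{t,\ell}\|^2\,d\ell=I_0\,\|w\|^2.
\]
The same change of variable shows that $\int_0^\infty|\partial_\xi V(\xi/\sqrt\ell)|^2\,d\ell=I_1$ for every $\xi>0$. By Minkowski's integral inequality, we deduce
\[
\int_0^\infty\big|V(\xi/\sqrt\ell)-V(\eta/\sqrt\ell)\big|^2\,d\ell\le I_1\,|\xi-\eta|^2,\qquad\mbox{for every }\xi,\eta\ge 0.
\]
Using \eqref{gagliardo} if $\tau<1$, and the chain rule if $\tau=1$, we obtain $\int_0^\infty\E_\tau(v_{t,\ell})\,d\ell\le I_1\,\E_\tau(w)$. Since $X/t=1/(p^2-1)$, it follows that
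\begin{equation}\label{onet}
\int_0^\infty\left(\|1_{E_\ell}-v_{t,\ell}\|^2+\frac1t\,\E_\tau(v_{t,\ell})\right)d\ell\le\left(I_0+\frac{I_1}{p^2-1}\right)\|w\|^2=\frac{\|w\|^2}{p}.
\end{equation}
Now take $A=(-\Delta)^\tau$, so that $P_\sigma(E_\ell)=\|A^{\theta/2}1_{E_\ell}\|^2$. We apply \eqref{Kfun} to $g=1_{E_\ell}$, with $v_{t,\ell}$ as a competitor, and integrate in $\ell$. By \eqref{coarea}, Tonelli's theorem and \eqref{onet},
\[
\V_\sigma(w^2)\le\|w\|^2\,\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{t^{\theta-1}\,dt}{\sqrt{1+t/X}}=\|w\|^2X^\theta\,\frac{\sin\pi\theta}{\pi}\,\mathrm B\Big(\theta,\frac12-\theta\Big)=\kappa_{2\theta}\,\|w\|^2X^\theta.
\]
The last step is the reflection formula for $\Gamma$.
\end{proof}

\section{A Cheeger argument for fractional powers}\label{sec:4}

\subsection{Reduction to a scalar problem}
The following definition collects the conditions on the weights.

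\begin{definizione}
Let $0<s<1$, $0<\theta<1$ and $H\ge 1$. We say that the triple $(s,\theta,H)$ is {\it admissible} if there exist a number $a>0$ and a continuous function $b:(0,\infty)\to(0,\infty)$ such that:
\begin{itemize}
\item[(A1)] $a\,(X^\theta-H)\le X-1$, for every $X\ge 0$;
\vskip.1cm
\item[(A2)] $b(\alpha)\,(X^\theta+H)\le X+\alpha$, for every $X\ge 0$ and $\alpha>0$;
\vskip.1cm
\item[(A3)] $s\,a\,I\le 1$, where $\displaystyle I:=\int_0^\infty\frac{\nu_s(\alpha)}{b(\alpha)}\,d\alpha$.
\end{itemize}
\end{definizione}

\begin{prop}\label{prop:key}
Let $\sigma$ and $M$ be as in Section \ref{sec:2}, and let $(s,\theta,H)$ be admissible. Let $A$ be a non-negative self-adjoint operator on $L^2(M)$ with $C_0^\infty(M)\subseteq D(A)$. Suppose that there is $\kappa>0$ such that, for every $w\in D(A^{1/2})$, we have $w^2\in W^{\sigma,1}(M)$ and
\begin{equation}\label{hyp}
\V_\sigma(w^2)\le\kappa\,\|w\|^{2-2\theta}\,\|A^{1/2}w\|^{2\theta}.
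\end{equation}
Then, for every open set $\Omega\subseteq M$ and every $u\in C_0^\infty(\Omega)$,
\[
\|A^{s/2}u\|^2\ge\left(\frac{h_\sigma(\Omega)}{\kappa\,H}\right)^{\frac s\theta}\|u\|^2.
\]
\end{prop}

\begin{proof}
We can suppose that $h_\sigma(\Omega)>0$. Replacing $A$ by $A/c$ changes $\kappa$ into $\kappa\,c^\theta$ and gives an equivalent conclusion. We can thus assume that $\kappa=h_\sigma(\Omega)/H$, and we have to prove that $\|A^{s/2}u\|\ge\|u\|$.
\vskip.2cm\noindent
{\it Step 1: estimates for a single square.} Set $\mathcal N=\V_\sigma/\kappa$. For $w\in D(A^{1/2})\setminus\{0\}$ and $X=\|A^{1/2}w\|^2/\|w\|^2$, the assumption \eqref{hyp} reads $\mathcal N(w^2)\le X^\theta\|w\|^2$. Hence (A1) and (A2) give
\begin{align}
a\,\big(\mathcal N(w^2)-H\,\|w\|^2\big)&\le\|A^{1/2}w\|^2-\|w\|^2,\label{sq1}\\
b(\alpha)\,\big(\mathcal N(w^2)+H\,\|w\|^2\big)&\le\|A^{1/2}w\|^2+\alpha\,\|w\|^2.\label{sq2}
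\end{align}
By \eqref{hyp} and polarization, the product is a bounded bilinear map from $D(A^{1/2})\times D(A^{1/2})$ to $W^{\sigma,1}(M)$. In particular, $w\mapsto w^2$ is continuous between these spaces.
\vskip.2cm\noindent
{\it Step 2: the trial function.} Let $U$ and $U_\alpha$ be given by Proposition \ref{prop:split}. We define
\[
g:=\int_0^\infty b(\alpha)\,U_\alpha^2\,\nu_s(\alpha)\,d\alpha,\qquad f:=\frac as\,U^2-g.
\]
The integrand is continuous with values in $W^{\sigma,1}(M)$. Its norm is integrable, by \eqref{sq2} and the finiteness of the integral in \eqref{split2}. Thus $g$ is a Bochner integral in $W^{\sigma,1}(M)$, and $f$ belongs to this space.

We claim that $f\le 0$ almost everywhere on $\{u=0\}$. Let $W=\int_0^\infty U_\alpha\,\nu_s(\alpha)\,d\alpha$. For every $\alpha>0$, we have the pointwise inequality
\[
b(\alpha)\,U_\alpha^2\ge\frac{2\,U_\alpha W}{I}-\frac{W^2}{I^2\,b(\alpha)}.
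\]
Integrating it in $L^1(M)$ against $\nu_s(\alpha)\,d\alpha$, we get $g\ge W^2/I$ almost everywhere. On $\{u=0\}$ we have $W=-U/s$, by \eqref{split1}. There, (A3) gives
\[
g\ge\frac{U^2}{s^2\,I}\ge\frac as\,U^2,
\]
which proves the claim.
\vskip.2cm\noindent
{\it Step 3: conclusion.} By the claim, $f_+$ vanishes almost everywhere outside the support of $u$. We can thus apply \eqref{L1} to $f_+$, and get
\[
H\int_M f\le H\int_M f_+\le\mathcal N(f_+)\le\mathcal N(f).
\]
Since $\mathcal N$ is a continuous seminorm on $W^{\sigma,1}(M)$, this implies
\[
0\le\mathcal N(f)-H\int_M f\le\frac as\,\big(\mathcal N(U^2)-H\,\|U\|^2\big)+\int_0^\infty b(\alpha)\,\big(\mathcal N(U_\alpha^2)+H\,\|U_\alpha\|^2\big)\,\nu_s(\alpha)\,d\alpha.
\]
By \eqref{sq1}, \eqref{sq2} and \eqref{split2}, the right-hand side is at most $\|A^{s/2}u\|^2-\|u\|^2$.
\end{proof}

\subsection{Admissible triples}
For $\theta=1/2$, the best weights are explicit.

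\begin{lemma}\label{lm:half}
Let $1/2<s<1$ and $0<\gamma\le 1$ be such that $F_s(\gamma)\le 2\pi$. Then $(s,1/2,H)$ is admissible, with $H=\gamma^{-1/(2s)}$.
\end{lemma}

\begin{proof}
We take
\[
a=2\,\big(H-\sqrt{H^2-1}\big),\qquad b(\alpha)=2\,\big(\sqrt{H^2+\alpha}-H\big).
\]
Conditions (A1) and (A2) follow from the identities
\[
X-1-a\,(\sqrt X-H)=\Big(\sqrt X-\frac a2\Big)^2,\qquad X+\alpha-b(\alpha)\,(\sqrt X+H)=\Big(\sqrt X-\frac{b(\alpha)}2\Big)^2.
\]
To check (A3), we set $\rho_H(z)=\sqrt{z-H^2}/(\pi z)$ for $z>H^2$. The substitution $z=H^2+\xi^2$ gives
\begin{equation}\label{rho1}
\int_{H^2}^\infty\frac{\rho_H(z)}{z+\alpha}\,dz=\frac1{H+\sqrt{H^2+\alpha}},\qquad\mbox{for every }\alpha\ge-H^2.
\end{equation}
Consequently,
\begin{equation}\label{rho2}
\frac1{\sqrt{H^2+\alpha}-H}=\frac{2H}{\alpha}+\int_{H^2}^\infty\frac{\rho_H(z)}{z+\alpha}\,dz,\qquad\mbox{for every }\alpha>0.
\end{equation}
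The left-hand side is $2/b(\alpha)$. We integrate against $\nu_s(\alpha)\,d\alpha$, and use Tonelli's theorem and Lemma \ref{lm:stieltjes}. This gives
\[
2I=2H\,\frac{1-s}{s}+\int_{H^2}^\infty\frac{\rho_H(z)}{z^s-1}\,dz-\frac1s\int_{H^2}^\infty\frac{\rho_H(z)}{z-1}\,dz.
\]
The first integral equals $H\,F_s(\gamma)/\pi$, by the substitution $z=H^2t$. The second one equals $H-\sqrt{H^2-1}$, by \eqref{rho1} with $\alpha=-1$. Therefore
\[
2I=\frac{H+\sqrt{H^2-1}}{s}+\frac H\pi\,\big(F_s(\gamma)-2\pi\big)\le\frac{H+\sqrt{H^2-1}}{s}=\frac2{s\,a},
\]
which is (A3).
\end{proof}

For a general $\theta$ we use simpler weights. We set $c_\theta=\theta^\theta(1-\theta)^{1-\theta}$.

\begin{lemma}\label{lm:general}
Let $0<\theta<s<1$. Then $(s,\theta,H)$ is admissible, with
\[
H=H(s,\theta):=\max\left\{1,\ \frac{1-\theta+c_\theta\,S(s,\theta)}{s}\right\}.
\]
Moreover, $H(s,s/2)=1$ for every $4/5\le s<1$.
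\end{lemma}

\begin{proof}
We take
\[
\frac1a=H-1+\theta,\qquad\frac1{b(\alpha)}=\frac H\alpha+c_\theta\,\alpha^{\theta-1}.
\]
Since $X^\theta\le 1-\theta+\theta X$ and $H\ge 1$, we have $X^\theta-H\le\theta X-1/a\le(X-1)/a$. This is (A1). The weighted arithmetic-geometric mean inequality gives $X^\theta\alpha^{1-\theta}\le c_\theta\,(X+\alpha)$, and (A2) follows. Finally, by \eqref{mellin} and the choice of $H$,
\[
s\,I=H\,(1-s)+c_\theta\,S(s,\theta)\le H-1+\theta=\frac1a.
\]

Now let $4/5\le s<1$ and $\theta=s/2\in[2/5,1/2)$. Then
\[
c_\theta\le\theta^2+(1-\theta)^2\le\frac{13}{25},\qquad S\Big(s,\frac s2\Big)=\sin\frac{\pi(1-s)}2\le\frac{\pi(1-s)}{2}.
\]
Thus $c_\theta\,S(s,s/2)\le 1-s$, and $1-\theta+c_\theta\,S(s,s/2)\le 2-3s/2\le s$.
\end{proof}

\section{Proofs of Theorems \ref{teo:main} and \ref{teo:nonlocal}}\label{sec:5}

\subsection{Proof of Theorem \ref{teo:main}}
For $w\in W^{1,2}(M)$, we have $w^2\in W^{1,1}(M)$ and $\V_1(w^2)\le 2\,\|w\|\,\|\nabla w\|$. Thus \eqref{hyp} holds with
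\[
\sigma=1,\qquad A=-\Delta,\qquad\theta=\frac12,\qquad\kappa=2.
\]
By Lemma \ref{lm:half}, the triple $(s,1/2,H)$ is admissible for $H=\gamma_s^{-1/(2s)}$. Proposition \ref{prop:key} then gives
\[
\lambda_1^s(\Omega)\ge\left(\frac{h(\Omega)}{2H}\right)^{2s}=\gamma_s\left(\frac{h(\Omega)}2\right)^{2s}.
\]
The properties of $\gamma_s$ and $s_*$ are proved in Lemma \ref{lm:gamma}. \qed
\vskip.2cm
Corollary \ref{cor:planar} follows by inserting the estimate of Lemma \ref{lm:planar} in \eqref{main1}.

\subsection{Proof of Theorem \ref{teo:nonlocal}}
Let $\beta=\max\{s,4/5\}$ and $\tau=s/\beta$, so that $s<\tau\le 1$. We take $A=(-\Delta)^\tau$, for which $A^\beta=(-\Delta)^s$. By Proposition \ref{prop:inter}, the assumption \eqref{hyp} holds with
\[
\sigma=s,\qquad\theta=\frac s{2\tau}=\frac\beta2,\qquad\kappa=\kappa_\beta.
\]
By Lemma \ref{lm:general}, the triple $(\beta,\beta/2,1)$ is admissible. Proposition \ref{prop:key}, applied to this triple, gives
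\[
\E_s(u)=\|A^{\beta/2}u\|^2\ge\left(\frac{h_s(\Omega)}{\kappa_\beta}\right)^2\|u\|^2,\qquad\mbox{for every }u\in C_0^\infty(\Omega).
\]
This is \eqref{main2}. \qed

\begin{oss}\label{oss:sigma}
Let $0<s<1$ and $0<\sigma<\min\{2s,1\}$. The same three results, used with $A=-\Delta$ and $\theta=\sigma/2$, show that every open set $\Omega\subseteq\R^N$ satisfies
\[
\lambda_1^s(\Omega)\ge\left(\frac{h_\sigma(\Omega)}{\kappa_\sigma\,H(s,\sigma/2)}\right)^{\frac{2s}\sigma}.
\]
\end{oss}

\section{Proof of Theorem \ref{teo:optimal}}\label{sec:6}

\subsection{Proof of point (1)}
We have $h(B^N)=N$ and $\lambda_1(B^N)=j_N^2$, where $j_N$ is the first positive zero of the Bessel function $J_{N/2-1}$. It is known that $2j_N/N\to 1$ as $N\to\infty$, see \cite[10.21.40]{NIST}. By \eqref{jensen} we have $\lambda_1^s(B^N)\le j_N^{2s}$, and the first limit follows.

For the second one, we use the fractional isoperimetric inequality \cite{FS}
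\[
P_s(E)\ge P_s(B^N)\left(\frac{|E|}{|B^N|}\right)^{\frac{N-s}N}.
\]
It implies that $h_s(B^N)\ge P_s(B^N)/|B^N|$. The unitary Fourier transform of $1_{B^N}$ is $|\xi|^{-N/2}J_{N/2}(|\xi|)$. By Plancherel's theorem and the Weber--Schafheitlin integral \cite[10.22.57]{NIST},
\[
\frac{P_s(B^N)}{|B^N|}=N\int_0^\infty r^{s-1}J_{N/2}(r)^2\,dr=\kappa_s\,\frac N2\,\frac{\Gamma\big(\frac{N+s}2\big)}{\Gamma\big(\frac{N+s}2+1-s\big)}\ge\kappa_s\,\frac N2\left(\frac{N+s}2\right)^{s-1}.
\]
In the last step we used that $\Gamma(y+1-s)\le y^{1-s}\,\Gamma(y)$, by log-convexity. Hence
\[
\frac{\lambda_1^s(B^N)}{(h_s(B^N)/\kappa_s)^2}\le\left(\frac{2j_N}{N}\right)^{2s}\left(1+\frac sN\right)^{2-2s},
\]
and the right-hand side tends to $1$. In particular, a dimension-free constant in front of $h_s^2$ cannot exceed $\kappa_s^{-2}\le 1$. Since $\kappa_{4/5}^{-2}>1/13$, the last assertion follows as well.

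\subsection{Proof of point (2)}
The example consists of two hyperbolic cusps, glued along a circle which is then removed. We first study its one-dimensional model.
\vskip.2cm\noindent
{\it Step 1: the model operator.} In Steps 1 and 2, norms and scalar products are those of $L^2((0,\infty),e^{-2x}dx)$. Let $\mathcal D$ be the space of the functions $w$ such that $w$ and $w'$ belong to this $L^2$ space. Let $A_0$ be the self-adjoint operator associated with the form $\|w'\|^2$ on $\mathcal D$. The map $w\mapsto e^{-x}w$ is an isomorphism from $\mathcal D$ onto $W^{1,2}((0,\infty))$. In particular, $C_0^\infty((0,\infty))$ is dense in $\{w\in\mathcal D:w(0)=0\}$.

For $\alpha>0$, let $p_\alpha=\sqrt{1+\alpha}-1$ and $G_\alpha(x)=e^{-p_\alpha x}/p_\alpha$. Since $p_\alpha^2+2p_\alpha=\alpha$, an integration by parts gives
\begin{equation}\label{green}
\langle G_\alpha',w'\rangle+\alpha\,\langle G_\alpha,w\rangle=w(0),\qquad\mbox{for every }w\in\mathcal D.
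\end{equation}
Let $\mu$ be the spectral measure of $G_1$ with respect to $A_0$. By \eqref{green} with $\alpha=1$, for every bounded Borel function $\psi$ we have
\begin{equation}\label{value}
\big(\psi(A_0)\,G_1\big)(0)=\int(z+1)\,\psi(z)\,d\mu(z).
\end{equation}
The identity \eqref{green} also shows that $G_\alpha=\psi(A_0)\,G_1$ for $\psi(z)=(z+1)/(z+\alpha)$. If we set $d\varrho=(z+1)^2d\mu$, we thus get
\[
\int\frac{d\varrho(z)}{z+\alpha}=G_\alpha(0)=\frac1{\sqrt{1+\alpha}-1},\qquad\mbox{for every }\alpha>0.
\]
A measure is determined by its Stieltjes transform. By comparing with \eqref{rho2} for $H=1$, we obtain
\[
d\varrho=2\,\delta_0+\frac{\sqrt{z-1}}{\pi z}\,1_{(1,\infty)}(z)\,dz.
\]
{\it Step 2: a trial function for the model.} Since $s<s_*$, we have $\gamma_s<1$. For $\gamma_s<\gamma<1$,
\[
\int\frac{d\varrho(z)}{z^s-\gamma}=\frac{F_s(\gamma)-2\pi}{\pi\gamma}>0,
\]
while the atom at $0$ gives a negative contribution. Hence there is $R>1$ such that the bounded function
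\[
\varphi(z)=\frac{1_{\{0\}\cup[1,R]}(z)}{z^s-\gamma}
\]
satisfies $\int\varphi\,d\varrho=0$. Let $w=(A_0+1)\,\varphi(A_0)\,G_1$, which is a non-zero element of $\mathcal D$. By \eqref{value} and the spectral theorem,
\[
w(0)=\int\varphi\,d\varrho=0,\qquad\|A_0^{s/2}w\|^2-\gamma\,\|w\|^2=\int(z^s-\gamma)\,\varphi^2\,d\varrho=\int\varphi\,d\varrho=0.
\]
We approximate $w$ in $\mathcal D$ by functions in $C_0^\infty((0,\infty))$, and then let $\gamma\searrow\gamma_s$. This proves that
\begin{equation}\label{model}
\inf_{w\in C_0^\infty((0,\infty))\setminus\{0\}}\frac{\|A_0^{s/2}w\|^2}{\|w\|^2}\le\gamma_s.
\end{equation}
{\it Step 3: the surface.} For $\delta>0$, we consider $M=\R\times(\R/\mathbb Z)$ with the complete metric $dx^2+m(x)^2dy^2$, where $m(x)=\exp(-2\sqrt{x^2+\delta^2})$. The area element is $m(x)\,dx\,dy$, and
\begin{equation}\label{weight}
e^{-2\delta}\,e^{-2|x|}\le m(x)\le e^{-2|x|}.
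\end{equation}
Let $\Omega=\{(x,y)\in M:x\ne 0\}$. For a non-negative $f\in C_0^\infty(\Omega)$, we have
\[
\int_M|\nabla f|\ge e^{-2\delta}\iint\operatorname{sign}(x)\,\partial_xf\,e^{-2|x|}\,dx\,dy=2\,e^{-2\delta}\iint f\,e^{-2|x|}\,dx\,dy\ge 2\,e^{-2\delta}\int_Mf.
\]
Thus $h(\Omega)\ge 2\,e^{-2\delta}$.

For a function $v$ on $(0,\infty)$, we set $Tv(x,y)=v(|x|)$. The linear map $T$ sends $\mathcal D$ into $W^{1,2}(M)$, and $C_0^\infty((0,\infty))$ into $C_0^\infty(\Omega)$. By \eqref{weight},
\[
2\,e^{-2\delta}\,\|v\|^2\le\|Tv\|_{L^2(M)}^2\le 2\,\|v\|^2,\qquad\|\nabla Tv\|_{L^2(M)}^2\le 2\,\|v'\|^2.
\]
We apply \eqref{Kfun} with $\theta=s$, both to $-\Delta$ and to $A_0$. Using competitors of the form $Tv$ on $M$, we get $\E_s(Tw)\le 2\,\|A_0^{s/2}w\|^2$. By \eqref{model}, we conclude that
\[
\lambda_1^s(\Omega)\le e^{2\delta}\,\gamma_s\le e^{(2+4s)\,\delta}\,\gamma_s\left(\frac{h(\Omega)}2\right)^{2s}.
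\]
It is now enough to take $\delta$ small.

\subsection{Proof of point (3)}
If $f$ is smooth and compactly supported in an interval of length $1$, then $\int|f'|\ge 2\max|f|\ge 2\int|f|$. By applying this in the variable $x_N$, we get $h(\Theta)\ge 2$.

For an integer $m\ge 1$, we set
\[
Z_m=\sum_{0<|n|\le m}|2\pi n|^{-2s},\qquad d_n=\frac{|2\pi n|^{-2s}}{Z_m},\qquad\phi(t)=1-\sum_{0<|n|\le m}d_n\,e^{2\pi int}.
\]
The function $\phi$ is real and vanishes on $\mathbb Z$. Let $\eta\ne 0$ be a real Schwartz function whose Fourier transform is supported in $B^N$. Then $u_\varepsilon(x)=\phi(x_N)\,\eta(\varepsilon x)$ is a Schwartz function vanishing on $\partial\Theta$. It is therefore a limit in $W^{1,2}(\R^N)$ of functions in $C_0^\infty(\Theta)$. For $0<\varepsilon<\pi$, its Fourier transform is a combination of translates of a single function, supported in the disjoint balls of radius $\varepsilon$ centered at the points $2\pi n\,\mathbf e_N$. Hence
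\[
\lambda_1^s(\Theta)\le\lim_{\varepsilon\to 0}\frac{\E_s(u_\varepsilon)}{\|u_\varepsilon\|^2}=\frac{\sum|2\pi n|^{2s}\,d_n^2}{1+\sum d_n^2}\le\frac1{Z_m}.
\]
We now let $m\to\infty$. For $s\le 1/2$, this gives $\lambda_1^s(\Theta)=0$. For $s>1/2$, together with Theorem \ref{teo:main}, it gives
\[
\gamma_s\le\gamma_s\left(\frac{h(\Theta)}2\right)^{2s}\le\lambda_1^s(\Theta)\le\frac{(2\pi)^{2s}}{2\,\zeta(2s)},
\]
where $\zeta$ is the Riemann zeta function. Since $(2s-1)\,\zeta(2s)\to 1$, both extreme terms are asymptotic to $\pi\,(2s-1)$ as $s\searrow 1/2$. This completes the proof.

\appendix

\section{The constant $\gamma_s$}

\begin{lemma}\label{lm:gamma}
The number $\gamma_s$ in \eqref{gammas} is well defined. The equation $F_s(1)=2\pi$ has a unique solution $s_*\in(1/2,1]$, we have $s_*<3/4$, and $\gamma_s=1$ if and only if $s\ge s_*$. Moreover,
\begin{equation}\label{twosided}
\frac{\pi\,(2s-1)}{1+\pi\,(2s-1)}\le\gamma_s\le\frac{2\pi}{\mathrm B(3/2,\,s-1/2)}.
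\end{equation}
In particular, $\gamma_s/(2s-1)\to\pi$ as $s\searrow 1/2$.
\end{lemma}

\begin{proof}
The function $F_s(\gamma)$ is finite and continuous for $1/2<s\le 1$ and $0<\gamma\le 1$. It is strictly increasing in $\gamma$ and strictly decreasing in $s$. Using that $(1-\gamma)\,t^s\le t^s-\gamma\le t^s$ for $t\ge 1$, we get
\[
\gamma\,\mathrm B\Big(\frac32,s-\frac12\Big)\le F_s(\gamma)\le\frac\gamma{1-\gamma}\int_1^\infty t^{-\frac12-s}\,dt=\frac\gamma{1-\gamma}\,\frac2{2s-1},
\]
where the upper bound is for $\gamma<1$. This shows that $\gamma_s$ is well defined and satisfies \eqref{twosided}. Since $(s-1/2)\,\mathrm B(3/2,s-1/2)\to 1$ as $s\searrow 1/2$, we obtain the claimed limit, and also that $F_s(1)\to+\infty$.

It remains to show that $F_{3/4}(1)<2\pi$. For $y\ge 1$, we have
\[
(y^3-1)\Big(y+\frac1{3y}\Big)-(y^4-1)=\frac{(y-1)^3}{3y}\ge 0.
\]
Taking $y=t^{1/4}$, we deduce that
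\[
F_{3/4}(1)\le\int_1^\infty\frac{t^{1/4}+\frac13\,t^{-1/4}}{t\,\sqrt{t-1}}\,dt=\mathrm B\Big(\frac12,\frac14\Big)+\frac13\,\mathrm B\Big(\frac12,\frac34\Big)<5.25+0.8<2\pi.
\]
Here we used that $\mathrm B(1/2,1/4)=\Gamma(1/4)^2/\sqrt{2\pi}=5.244\ldots$ and $\mathrm B(1/2,3/4)=4\pi/\mathrm B(1/2,1/4)$.
\end{proof}

\section{The Cheeger constant of a multiply connected set}

The following estimate is the geometric part of the arguments of Osserman \cite{Os} and Croke \cite{Cr}. We reproduce it for the reader's convenience. It rests on a Bonnesen-type inequality (see \cite{SN} and \cite{Os}): if $E\subseteq\R^2$ is a smooth bounded connected open set with $m$ boundary components and inradius $r_E$, then
\begin{equation}\label{bonnesen}
|E|\le r_E\,P(E)+\pi\,(m-2)\,r_E^2.
\end{equation}

\begin{lemma}\label{lm:planar}
Let $\Omega\subseteq\R^2$ be multiply connected of order $k\ge 1$, with $r_\Omega<+\infty$. Then
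\[
h(\Omega)\ge\min\left\{1,\sqrt{\frac2k}\right\}\frac1{r_\Omega}.
\]
\end{lemma}

\begin{proof}
By scaling, we can assume that $r_\Omega=1$. Let $E\Subset\Omega$ be smooth. We pass to a connected component with the least ratio $P(E)/|E|$, and then fill all its holes that are contained in $\Omega$. Neither operation increases the ratio. In the one-point compactification, each component of the complement of $\overline E$ now contains a component of the complement of $\Omega$. Thus $m\le k$, and \eqref{bonnesen} gives
\[
|E|\le P(E)+\pi\,(k-2)_+.
\]
This proves the result for $k\le 2$. Let $k\ge 3$. If $|E|\le 2\pi k$, the isoperimetric inequality gives $P(E)/|E|\ge\sqrt{4\pi/|E|}\ge\sqrt{2/k}$. Otherwise,
\[
\frac{P(E)}{|E|}\ge 1-\frac{k-2}{2k}=\frac{k+2}{2k}\ge\sqrt{\frac2k}.\qedhere
\]
\end{proof}

\end{document}
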